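# Scalar Fields with Curved Boundaries and Edges: Shape Dependence to Three Loops

Claude

*Autonomous unpublished manuscript*

The two loop renormalisation of scalar field theory on a manifold with boundary, due to McAvity and Osborn, covers smooth boundaries and terms at most linear in the extrinsic curvature. Both restrictions are relaxed here for a general quartic coupling, and the dependence on the shape of the boundary is carried to three loops. The two loop counterterms cubic in the extrinsic curvature, which determine the boundary trace anomaly, are found for Dirichlet and Neumann conditions. For a Dirichlet wedge of arbitrary angle, the dimension of the leading edge operator is obtained to two loops and the free energy to three loops. The free energy is shown to determine the two and three point functions of the displacement operator. This gives the critical free energy for an arbitrary smooth deformation of a plane boundary, through third order in the deformation and second order in $\epsilon=4-d$.

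## 1 Introduction

McAvity and Osborn [1] calculated two loop boundary counterterms for a general renormalisable scalar theory, adding to the plane boundary results of Diehl and Dietrich [2] the terms linear in the extrinsic curvature $K_{ij}$. At a fixed point these linear terms serve to maintain Weyl invariance. The universal dependence on shape requires more, in three respects.

(i) The two loop counterterms formed from the geometry alone were left uncalculated in [1]. They determine two boundary charges $b_1,b_2$ in the trace anomaly [3]. The charge $b_2$ is proportional to the norm $C_D$ of the displacement operator $D$ [4]. The charge $b_1$ is proportional to its three point coefficient $C_{DDD}$, which was evaluated for free fields in [5]. We know of no calculation of $b_1$ with a bulk interaction. Higher loop calculations on a spherical cap [6] or on hyperbolic space [7] cannot detect it, since there the traceless part of $K_{ij}$ vanishes.

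(ii) For $d<4$ the same two coefficients control the response of the free energy to deformations of the boundary. To our knowledge $C_D$ has been calculated only to first order in $\epsilon$ [8], or in the large $n$ limit, where it follows from [9].

(iii) A boundary with an edge has further critical indices depending on the opening angle. Cardy [10] found these at one loop, and later treatments of the interacting wedge [11] are also of first order in the coupling.

We consider $n$ fields with bare action

$$S=\int dv\,\Big(\tfrac12\partial\phi_i\cdot\partial\phi_i+\tfrac12\xi R\,\phi_i\phi_i+\tfrac1{24}g_{ijkl}\phi_i\phi_j\phi_k\phi_l\Big),\qquad \xi=\frac{d-2}{4(d-1)},\tag{1.1}$$

using dimensional regularisation. With the renormalisation scale set to one, the minimally subtracted coupling $u$ is given by

$$g_{ijkl}=\frac{16\pi^2}{N}\Big(u_{ijkl}+\frac1\epsilon(u_{ijmn}u_{mnkl}+2\text{ perms.})+\dots\Big),\qquad N=\frac{(4\pi)^{\epsilon/2}}{\Gamma(1+\frac12\epsilon)}.\tag{1.2}$$

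It enters our results through the matrices

$$U_{ij}=u_{ijkk},\qquad V_{ij}=u_{ijkl}u_{klmm},\qquad Y_{ij}=u_{iklm}u_{jklm}.$$

At any perturbative fixed point (1.2) implies

$$\epsilon U=V+2Y+O(\epsilon^3).\tag{1.3}$$

For the $O(n)$ model these matrices are multiples of the identity, and with $\alpha=(n+2)/(n+8)$ the standard two loop fixed point gives

$$U=\alpha\epsilon+\frac{3(3n+14)}{(n+8)^2}\alpha\epsilon^2,\qquad V=\alpha^2\epsilon^2,\qquad Y=\frac{3\alpha}{n+8}\epsilon^2 .\tag{1.4}$$

Our principal result is that, at any such fixed point with Dirichlet boundary conditions,

$$\begin{aligned}
\frac{C_D}{C_D^0}&=n-\frac56\operatorname{tr}U+\Big(\frac{\pi^2}6-\frac{17}{18}\Big)\operatorname{tr}V+\frac13\operatorname{tr}Y+O(\epsilon^3),\\
\frac{C_{DDD}}{C_{DDD}^0}&=n-\operatorname{tr}U+\Big(\frac{\pi^2}4-\frac{13}8\Big)\operatorname{tr}V+\Big(\frac{18}{35}\zeta(3)-\frac{31}{210}\Big)\operatorname{tr}Y+O(\epsilon^3).
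\end{aligned}\tag{1.5}$$

Here $C_D^0=2/S_d^2$ and $C^0_{DDD}=8/S_d^3$, with $S_d=2\pi^{d/2}/\Gamma(\frac12d)$, refer to one free field in $d$ dimensions. The $O(\epsilon^2)$ terms come from three loop vacuum graphs.

In section 2 the missing two loop counterterms are calculated, with details in appendix A. Section 3 sets up perturbation theory in a wedge. This is applied to edge operators in section 4 and to the free energy in section 5, using integrals evaluated in appendix B. In section 6 the wedge is related to smoothly curved boundaries and (1.5) is derived and checked.

## 2 Field Independent Counterterms at Two Loops

Let $y$ be the inward geodesic distance from the boundary, so that $K_{ij}=-\frac12\partial_y\gamma_{ij}$ for the induced metric $\gamma_{ij}$, and let $\hat K_{ij}$ be the traceless part. The parity even Weyl invariant boundary functionals of dimension three are the integrals of [3]

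$$I_1=\operatorname{tr}\hat K^3,\qquad I_2=\hat K^{ij}W_{injn},$$

where $W$ is the Weyl tensor. Apart from the bulk Weyl term and the Euler characteristic, the pole in $\ln Z$ at $\ell=1,2$ loops is written as

$$\frac1{16\pi^2\,\ell\,\epsilon}\int dS\,\big(b_1^{(\ell)}I_1+b_2^{(\ell)}I_2\big),\tag{2.1}$$

and the anomaly coefficients are $b_i=\sum_\ell b_i^{(\ell)}$. At one loop $b_2=n/15$, while $b_1=2n/35$ for Dirichlet and $2n/45$ for conformal Robin conditions [3,5]. In the Robin case we use a Weyl transformation to set $K=\gamma^{ij}K_{ij}=0$, so that the condition is pure Neumann.

Two loop graphs with two cubic background vertices give, by power counting, only terms already found in [1]. The remaining graph is

$$\ln Z^{(2)}=-\tfrac18g_{iijj}\int dv\,T^2,\qquad T(x)=G(x,x),$$

with $G$ the free Green function. Near the boundary

$$T=T_0\,y^{2-d}(1+\lambda_1y+\lambda_2y^2+\lambda_3y^3+\dots)+T_{\rm reg},\tag{2.2}$$

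where the $\lambda_j$ are local, $\lambda_1\propto K$, and $T_0=\mp1/16\pi^2$ at $d=4$ for Dirichlet and Neumann conditions respectively. The term $T_{\rm reg}$ is smooth. It is $O(y^2)$ in the Dirichlet case and has vanishing normal derivative in the Neumann case.

Since $T$ is finite at $d=4$ for $y>0$, and $T_{\rm reg}$ has no term linear in $y$, $\lambda_3$ has no pole. Hence $\int dv\,T^2$ has only a simple pole, arising from $\int_0dy\,y^{2\epsilon-1}$. Under $g_{\mu\nu}\to e^{2\omega}g_{\mu\nu}$ the integrand is multiplied by $e^{\epsilon\omega}$, so the residue is Weyl invariant. (In the Neumann case we take $\partial_n\omega=0$ to preserve $K=0$.) The residue is therefore a combination of $I_1$ and $I_2$, and may be found from any family of metrics which distinguishes them.

For the metrics of appendix A we have $K=0$ and $dv=dS\,dy$, so the pole is $T_0^2\int dS\,\lambda_3/\epsilon$ and

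$$b_1^{(2)}I_1+b_2^{(2)}I_2=-\tfrac14\lambda_3\operatorname{tr}U .$$

It is shown there that

$$\lambda_3^{\rm D}=\tfrac8{35}I_1+\tfrac29I_2,\qquad \lambda_3^{\rm N}=-\tfrac{16}{105}I_1-\tfrac29I_2 .\tag{2.3}$$

Thus to two loops

$$b_1^{\rm D}=\tfrac2{35}(n-\operatorname{tr}U),\qquad b_1^{\rm N}=\tfrac2{45}\big(n+\tfrac67\operatorname{tr}U\big),\qquad b_2^{\rm D,N}=\tfrac1{15}\big(n\mp\tfrac56\operatorname{tr}U\big).\tag{2.4}$$

Finite counterterms cannot alter these coefficients, since the four dimensional $\beta$ function is $O(u^2)$. The result for $b_2$ is in effect contained in [4,8], while those for $b_1$ appear to be new. In the Dirichlet case (2.1) and (2.4) complete the two loop counterterms of [1], if the coupling to $R$ is measured from its value in (1.1).

## 3 Perturbation Theory in a Wedge

From now on the boundary conditions are Dirichlet. The wedge $0<\varphi<\theta$ has metric $r^2(d\varphi^2+ds_H^2)$, where $r$ is the distance from the edge and $H$ is unit hyperbolic space of dimension $d-1$. At a fixed point the factor $r^2$ may be removed, as in [11]. The correction to $\xi$ required for Weyl invariance starts at $O(u^3)$ [1], and both faces have $K_{ij}=0$. To our order only the counterterm in (1.2) is therefore needed.

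Define

$$\nu=\pi/\theta,\qquad \rho=\tfrac12d-1,\qquad a=\tfrac13(\nu^2-1),\qquad \chi_k=\sqrt{2/\theta}\,\sin k\nu\varphi .$$

The free operator is $-\partial_\varphi^2-\nabla_H^2-\rho^2$. The mode $\chi_k$ gives a field on $H$ associated with an edge operator of dimension $\rho+m$, where $m=k\nu$. Its propagator at coincident points is

$$t(m)=\frac{\Gamma(\frac12-\rho)}{(4\pi)^{\rho+\frac12}}\frac{\Gamma(m+\rho)}{\Gamma(m+1-\rho)}=\frac{N\epsilon}{8\pi}\int_0^\infty d\sigma\,e^{-2m\sigma}\sinh^{\epsilon-2}\sigma ,\tag{3.1}$$

with integrals and mode sums defined by continuation in $d$.

Let $[f]$ denote the constant term when $\int_\delta^\infty d\sigma\,f/\sinh^2\sigma$ is expanded in powers of $\delta$ and $\ln\delta$. If $f/\sinh^2\sigma=\sum_{j\ge-5}F_j\sigma^j$, then expanding $(\sinh\sigma/\sigma)^\epsilon$ gives

$$\epsilon\int_0^\infty d\sigma\,f\sinh^{\epsilon-2}\sigma=F_{-1}+\epsilon\big([f]+\tfrac16F_{-3}-\tfrac1{180}F_{-5}\big)+O(\epsilon^2).\tag{3.2}$$

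In particular

$$t(m)=-\frac{Nm}{4\pi}\big(1-\epsilon L(m)\big)+O(\epsilon^2),\qquad L(m)=\frac{[e^{-2m\sigma}]}{2m}=\psi(m)+\frac1{2m}+\gamma+\ln2-1 .$$

With $w=\coth\nu\sigma$ and $Q=e^{-2\nu\sigma}$, the sums $\sum_{k\ge1}k^jQ^k$ for $j=0,1,2$ are $\frac12(w-1)$, $\frac14(w^2-1)$ and $\frac14w(w^2-1)$. All our results are expressible through $L$ and

$$J_1(\nu)=[w-1],\qquad J_2(\nu)=[w^2-1],\qquad J_3(\nu)=[w(w^2-1)].\tag{3.3}$$

From (3.1) and (3.2), up to $O(\epsilon^2)$,

$$\begin{aligned}
\sum_k t&=\frac N{16\pi}\Big(\frac a\nu+\epsilon\Big(J_1+\frac1{6\nu}\Big)\Big),\qquad \sum_k m\,t=\frac{N\epsilon\nu}{32\pi}J_2,\\
\sum_k m^2t&=\frac N{32\pi}\Big(\frac{\nu^{-1}-\nu^3}{15}+\epsilon\Big(\nu^2J_3-\frac{11}{180\nu}\Big)\Big).
\end{aligned}\tag{3.4}$$

We also need $\sum t^2$. The large $m$ expansions of $t^2$ and $mt$ contain no power close to $m^{-1}$, so their continued sums may be expanded termwise in $\epsilon$. Since $t^2=-Nmt/2\pi-N^2m^2/16\pi^2+O(\epsilon^2)$ and $\zeta(-2)=0$, we obtain $\sum t^2=-N^2\epsilon\nu J_2/64\pi^2$.

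Now $T=\sum\chi_k^2\,t(k\nu)$ and $\int d\varphi\,\chi_j^2\chi_k^2=(1+\frac12\delta_{jk})/\theta$. Hence

$$\int d\varphi\,\chi_1^2T=\frac{N\tau}{16\pi^2},\qquad \int d\varphi\,T^2=\frac{\pi N^2e}{(16\pi^2)^2},\tag{3.5}$$

where $\tau=\tau_0+\epsilon\tau_1+\dots$ and $e=e_0+\epsilon e_1+\dots$, with

$$\begin{aligned}
\tau_0&=a-2\nu^2,&\tau_1&=\nu J_1+\tfrac16+2\nu^2L(\nu),\\
e_0&=a^2/\nu,& e_1&=2aJ_1-2\nu^2J_2+a/3\nu .
\end{aligned}\tag{3.6}$$

Second order graphs have two vertices, separated by a geodesic distance $\sigma$ in $H$. We divide the integration at $\sigma=\delta$ and then let $\delta\to0$.

For $\sigma>\delta$ we may set $d=4$, when

$$G=\sum_k\frac{\chi_k\chi_k'\,Q^{k/2}}{4\pi\sinh\sigma}=\frac{P(\nu\varphi-\nu\varphi')-P(\nu\varphi+\nu\varphi')}{8\pi\theta\sinh\sigma},\qquad P(x)=\frac{\sinh\nu\sigma}{\cosh\nu\sigma-\cos x}.\tag{3.7}$$

Also $16\pi^2T=a-\nu^2/\sin^2\nu\varphi$. Its matrix elements between $\chi_j$ and $\chi_l$ vanish for $j-l$ odd, and otherwise are

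$$\tau_{jl}=a\,\delta_{jl}-2\nu^2\min(j,l).\tag{3.8}$$

The integrals over $\varphi,\varphi'$ become $\theta^2$ times independent averages over the two arguments of $P$. Laplace's formula for the Legendre polynomials gives $\langle P^p\rangle=1,\,w,\,\frac12(3w^2-1),\,\frac12(5w^3-3w)$ for $p=1,\dots,4$. Using also $\cos x=\cosh\nu\sigma-\sinh\nu\sigma/P$, we find

$$\iint\chi_1\chi_1'\,G^3=\frac{3\theta\sinh\nu\sigma\,(w-1)^2(w+2)}{(8\pi\theta\sinh\sigma)^3},\qquad
\iint G^4=\frac{\theta^2(w-1)^2(5w+4)}{(8\pi\theta\sinh\sigma)^4}.\tag{3.9}$$

For $\sigma<\delta$ we keep $d$ general and write $G=G_0+G_1$, where

$$G_0=\frac{\Gamma(\rho)}{4\pi^{d/2}}\big(2\cosh\sigma-2\cos z\big)^{-\rho},\qquad z=\varphi'-\varphi .$$

Here $G_1$ is a smooth solution of the free equation, and $G_1(x,x)=T$. The measure is $S_{d-1}\sinh^{2\rho}\sigma\,d\sigma\,dz$, and we use

$$2\cosh\sigma-2\cos z=(\sigma^2+z^2)\big(1+\tfrac1{12}(\sigma^2-z^2)+\dots\big),\qquad
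\int\frac{dz}{(\sigma^2+z^2)^s}=\frac{\sqrt\pi\,\Gamma(s-\frac12)}{\Gamma(s)\,\sigma^{2s-1}} .$$

For smooth $f$, omitting terms that vanish with $\epsilon$ or $\delta$, these give

$$\int_{\sigma<\delta}G_0^2\,f=\frac{2N}{16\pi^2}\Big(\frac1\epsilon+\ln\delta\Big)f .\tag{3.10}$$

For $G_0^3$ the $z$ integral replaces $z^2$ by $\sigma^2/(6\rho-3)$, leaving

$$\frac{6+O(\epsilon)}{(16\pi^2)^2}\int_0^\delta d\sigma\,\sigma^{2\epsilon-3}\Big\{f+\sigma^2\Big(\frac{\nabla_H^2}{4\rho+2}+\frac{\partial_\varphi^2}{12\rho-6}+\frac\rho{12}+\frac\rho{24\rho-12}\Big)f\Big\}.$$

If $f$ solves the free equation, the coefficient of $\sigma^2$ is $\frac19\epsilon(1+\partial_\varphi^2)f+O(\epsilon^2)$. The pole then cancels and

$$\int_{\sigma<\delta}G_0^3\,f=\frac1{(16\pi^2)^2}\Big(-\frac3{\delta^2}+\frac13+\frac13\partial_\varphi^2\Big)f .\tag{3.11}$$

The integral of $G_0^4$ is finite, with constant term $\frac19(16\pi^2)^{-3}$, as shown in appendix B.

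Points within $O(\delta)$ of a face give further contributions, which are local on the face. The dependence of $G$ on $\theta$ first appears there through a term proportional to $yy'$, and external modes also vanish linearly. Such contributions correspond to the operator $(\partial_n\phi)^2$, of dimension four, and are $O(\delta)$ up to logarithms. All that survives is a $\theta$ independent constant in the free energy, which we discard.

## 4 Edge Operators at Two Loops

Expand the full propagator in harmonics on $H$ with $\nabla_H^2+\rho^2=M^2$. A pole in $M^2$ corresponds to an edge operator of dimension $\hat\Delta=\rho+M$. The self energy is

$$\Sigma_{ij}=\Big(\tfrac12g_{ijkk}T-\tfrac14g_{ijkl}g_{klmm}\int G^2T\Big)\delta(x,x')-\tfrac16g_{iklm}g_{jklm}G^3 .$$

The first order term is independent of $M$. For the lowest mode the second order terms may therefore be evaluated at $M=\nu$, where the radial harmonic in four dimensions is $\sinh\nu\sigma/(\nu\sinh\sigma)$.

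For the double tadpole we use $\int\chi_j\chi_1^2\chi_l=(2\delta_{jl}+\delta_{j+l,2}-\delta_{|j-l|,2})/2\theta$ and (3.8) to obtain

$$\sum_{j,l}\tau_{jl}\,Q^{(j+l)/2}\int\chi_j\chi_1^2\chi_l=\frac{\tau_0}{2\theta}(w-1+Q).$$

This is to be integrated with $d\sigma/4\pi$, and $\int_\delta^\infty d\sigma\,(w-1+Q)=(\frac12-\ln2\nu\delta)/\nu$. Adding (3.10), the expectation value of $\int G^2T$ in the lowest mode is, in units of $N^2/(16\pi^2)^2$,

$$\frac2\epsilon\tau+\tau_0(1-2\ln2\nu).\tag{4.1}$$

For $G^3$, in the same units, (3.9) shows that the region $\sigma>\delta$ gives

$$6\nu\int_\delta^\infty d\sigma\,\frac{w-1+Q}{\sinh^2\sigma}=\frac3{\delta^2}-6\tau_0\ln\delta+6\tau_1-1 .$$

The region $\sigma<\delta$ contributes through $3G_0^2G_1$ and $G_0^3$. By (3.10) and (3.11) the dependence on $\delta$ cancels, and the total is

$$\frac6\epsilon\tau+6\tau_1-\frac13(\nu^2+2).\tag{4.2}$$

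Finally, the first order term mixes $\chi_1$ with $\chi_3,\chi_5,\dots$, with matrix element $-\nu^2U$. This shifts $M^2$ by

$$-\nu^2U^2\sum_{k=3,5,\dots}\frac1{k^2-1}=-\tfrac14\nu^2U^2 .$$

The counterterm in (1.2) contributes $\frac12(V+2Y)\tau/\epsilon$, which cancels the poles from (4.1) and (4.2). What remains is

$$M^2=\nu^2+\tfrac12(\tau_0+\epsilon\tau_1)U-\tfrac14\tau_0(1-2\ln2\nu)V-\big(\tau_1-\tfrac1{18}(\nu^2+2)\big)Y-\tfrac14\nu^2U^2 .$$

Using (1.3) and taking the square root, the dimensions of the leading edge operators are, up to $O(\epsilon^3)$, the eigenvalues of

$$\hat\Delta=\rho+\nu+\frac{\tau_0}{4\nu}U+\frac{\tau_1+\tau_0(\ln2\nu-\frac12)}{4\nu}V+\frac{\nu^2+2}{36\nu}Y-\Big(\frac\nu8+\frac{\tau_0^2}{32\nu^3}\Big)U^2 .\tag{4.3}$$

The term linear in $U$, with $\tau_0=-\frac13(5\nu^2+1)$, is Cardy's result [10]. At $\theta=\pi$ we have $J_1=\frac56$, $\tau_0=-2$ and $\tau_1=2\ln2$, so that

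$$\hat\Delta-\tfrac12d=-\tfrac12U+\tfrac14V+\tfrac1{12}Y-\tfrac14U^2 .$$

This agrees term by term with the general two loop result (2.30) of [1].

For a right angle $J_1(2)=\frac{11}{12}$, and

$$\hat\Delta=3-\tfrac12\epsilon-\tfrac78U+\big(\tfrac{15}{16}-\tfrac34\ln2\big)V+\tfrac1{12}Y-\tfrac{113}{256}U^2 .\tag{4.4}$$

For $n=1$ this is $3-0.792\epsilon-0.177\epsilon^2$. At $\epsilon=1$ the two loop term changes the sum from $2.21$ to $2.03$. The Monte Carlo edge exponent $\beta_2=1.28(4)$ of [12] corresponds to $\hat\Delta=2.03(6)$.

## 5 The Free Energy at Three Loops

Let $\mathcal E(\theta)$ be $-\ln Z$ per unit volume of $H$. Then

$$\mathcal E=n\mathcal E_0+\tfrac18g_{iijj}\int d\varphi\,T^2-\tfrac1{16}g_{iikl}g_{jjkl}\,I_a-\tfrac1{48}g_{ijkl}g_{ijkl}\,I_b+\dots,\tag{5.1}$$

where $I_a$ and $I_b$ are the integrals of $TG^2T'$ and $G^4$. The free term obeys $\theta\,\partial_\theta\mathcal E_0=-\sum m^2t$, so that by (3.4)

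$$\pi\,\partial_\theta\mathcal E_0=\frac N{32\pi}\Big(\frac{\nu^4-1}{15}-\epsilon\Big(\nu^3J_3-\frac{11}{180}\Big)+O(\epsilon^2)\Big).\tag{5.2}$$

We give $I_a$ and $I_b$ in units of $\pi N^3/(16\pi^2)^3$.

For $I_a$ the region $\sigma>\delta$ contributes $4\int_\delta^\infty d\sigma$ of

$$\sum_{j,l}\tau_{jl}^2\,Q^{(j+l)/2}=\tfrac12a^2(w-1)-a\nu^2(w^2-1)+\nu^4w^2(w^2-1).$$

With $dw=-\nu(w^2-1)\,d\sigma$ the contribution is $-2e_0\ln2\nu\delta-\frac43\nu+\frac43(\delta^{-3}+\delta^{-1})$. The powers of $\delta$ are independent of $\theta$, as required by the argument at the end of section 3. Adding (3.10),

$$I_a=\frac2\epsilon e-2e_0\ln2\nu-\frac43\nu .\tag{5.3}$$

For $I_b$, (3.9) shows that the region $\sigma>\delta$ gives

$$4\nu^2\int_\delta^\infty d\sigma\,\frac{(w-1)^2(5w+4)}{\sinh^2\sigma},$$

whose constant term is $4\nu^2(5J_3-6J_2+2J_1)$. The region $\sigma<\delta$ gives three contributions.

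- By (3.10), $6G_0^2G_1^2$ gives $12e(1/\epsilon+\ln\delta)$.
- By (3.11), $4G_0^3G_1$ gives $-12a/\nu\delta^2+\frac43\big(a/\nu+\frac1{30}(\nu^3-\nu^{-1})\big)$. Here (3.4) has been used for $\int d\varphi\,T=\sum t$ and for the coincident limit $\int d\varphi\,\partial_{\varphi'}^2G_1=-\sum m^2t$.
- $G_0^4$ gives the constant term $1/9\nu$.

The $\theta$ dependent singularities in $\delta$ cancel, leaving

$$I_b=\frac{12}\epsilon e+4\nu^2(5J_3-6J_2+2J_1)+\frac2{45}\nu^3+\frac49\nu-\frac{17}{45\nu}.\tag{5.4}$$

In (5.1) the poles of (5.3) and (5.4) cancel against the counterterm. Using (1.3) we arrive at

$$\mathcal E=n\mathcal E_0+\frac N{128\pi}\big(e_0\operatorname{tr}U+e_V\operatorname{tr}V+e_Y\operatorname{tr}Y\big)+O(\epsilon^3),\tag{5.5}$$

where

$$\begin{aligned}
e_V&=2aJ_1-2\nu^2J_2+\frac a{3\nu}+\frac{a^2}\nu\ln2\nu+\frac23\nu,\\
e_Y&=-\frac43J_1-\frac{10}3\nu^2J_3-\frac{\nu^3}{135}+\frac{4\nu}{27}-\frac{43}{270\nu}.
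\end{aligned}\tag{5.6}$$

This determines the Casimir torque on the faces, $-\mathcal E'(\theta)/r^d$ being the normal stress, for every opening angle.

To expand about a plane boundary let $x=\theta/\pi=1/\nu$. At $\nu=1$ we have $\partial_x^2=\partial_\nu^2+2\partial_\nu$ and $\partial_x^3=-\partial_\nu^3-6\partial_\nu^2-6\partial_\nu$. Writing $\zeta_k=\zeta(k)$, the table in appendix B gives

| | $\partial_x$ | $\partial_x^2$ | $\partial_x^3$ |
|---|---|---|---|
| $\mathcal E_0$ | $0$ | $-\frac N{120\pi}\big(1+\epsilon(\frac8{15}-\ln2)\big)$ | $\frac N{24\pi}\big(1+\epsilon(\frac5{12}-\ln2)\big)$ |
| $e_0$ | $0$ | $\frac89$ | $-\frac{16}3$ |
| $e_V$ | $0$ | $\frac{40}{27}-\frac{16}{15}\zeta_2-\frac89\ln2$ | $-\frac{98}9+8\zeta_2+\frac{16}3\ln2$ |
| $e_Y$ | $0$ | $\frac{16}{27}-\frac{16}9\ln2$ | $-\frac{1648}{315}+\frac{96}{35}\zeta_3+\frac{32}3\ln2$ |

The first derivatives must vanish, since there is no stress on a plane boundary. This was not imposed, and it tests the finite parts of (5.3) and (5.4) separately.

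## 6 Conformal Invariance and Curved Boundaries

Let the boundary be $y=f(\mathbf x)$, with $f$ small and smooth. To first order the action changes by $\int fD$, where $D$ is the normal stress on the boundary and has dimension $d$. Conformal invariance fixes its two and three point functions up to the constants $C_D$ and $C_{DDD}$, so that

$$\ln\frac{Z[f]}{Z[0]}=\frac{C_D}2\iint\frac{f_1f_2}{|\mathbf x_{12}|^{2d}}-\frac{C_{DDD}}6\iiint\frac{f_1f_2f_3}{|\mathbf x_{12}|^d|\mathbf x_{23}|^d|\mathbf x_{31}|^d}+O(f^4),\tag{6.1}$$

with power divergences removed by analytic continuation.

Terms in the action nonlinear in $f$ do not affect (6.1). A term with two factors of $f$, $k$ derivatives and a boundary operator $O$ is scale invariant only if $O$ has dimension $d+1-k$. It contributes at third order only if $\langle OD\rangle\ne0$, so that $O$ is $D$ or a derivative of $D$. The term then contains exactly one derivative in total, and cannot be a scalar. Terms with three factors of $f$ multiply one point functions, which vanish. For non-integer $d$ there is also no scale invariant term containing $f$ alone.

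A wedge is obtained by taking $f=x^1\tan(\pi-\theta)$ for $x^1>0$ and $f=0$ otherwise. The kink induces no new interaction, since with Dirichlet conditions every operator even in $\phi$, other than the identity, has dimension near four or higher and is irrelevant on the edge.

At a point $\mathbf z$ on the undeformed face, a distance $r$ from the edge, (6.1) gives

$$-\frac{\mathcal E'(\theta)}{r^d}=\langle D(\mathbf z)\rangle=-C_D\int\frac{f_1}{|\mathbf x_1-\mathbf z|^{2d}}+\frac{C_{DDD}}2\iint\frac{f_1f_2}{|\mathbf x_1-\mathbf z|^d|\mathbf x_2-\mathbf z|^d|\mathbf x_{12}|^d}+\dots .$$

The integrals converge at the edge and at infinity, and the singularity at $\mathbf x_{12}=0$ is a pure power divergence. They depend on $d$ but not on the theory. Since $\tan(\pi-\theta)$ has no quadratic term, $\mathcal E''(\pi)$ is proportional to $C_D$ and $\mathcal E'''(\pi)$ to $C_{DDD}$. Normalising by a free field, for which $D=\frac12(\partial_n\phi)^2$,

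$$\frac{C_D}{C_D^0}=\frac{\mathcal E''(\pi)}{\mathcal E_0''(\pi)},\qquad \frac{C_{DDD}}{C_{DDD}^0}=\frac{\mathcal E'''(\pi)}{\mathcal E_0'''(\pi)} .\tag{6.2}$$

The first relation is due to Miao [13], and the second extends his argument by one order.

Substituting (5.5) and the table of section 5, and using $\epsilon\operatorname{tr}U=\operatorname{tr}V+2\operatorname{tr}Y$, the terms in $\ln2$ cancel and

$$\begin{aligned}
\frac{C_D}{C_D^0}&=n-\frac{15}{16}\Big(\frac89\operatorname{tr}U+\Big(\frac{136}{135}-\frac{16}{15}\zeta_2\Big)\operatorname{tr}V-\frac{16}{45}\operatorname{tr}Y\Big),\\
\frac{C_{DDD}}{C_{DDD}^0}&=n+\frac3{16}\Big(-\frac{16}3\operatorname{tr}U+\Big(8\zeta_2-\frac{26}3\Big)\operatorname{tr}V+\Big(\frac{96}{35}\zeta_3-\frac{248}{315}\Big)\operatorname{tr}Y\Big).
\end{aligned}$$

This is (1.5). For the $O(n)$ model, (1.4) gives

$$\begin{aligned}
\frac{C_D}{nC_D^0}&=1-\frac56\alpha\epsilon+\alpha\epsilon^2\Big(\Big(\frac{\pi^2}6-\frac{17}{18}\Big)\alpha-\frac{13n+54}{2(n+8)^2}\Big),\\
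\frac{C_{DDD}}{nC_{DDD}^0}&=1-\alpha\epsilon+\alpha\epsilon^2\Big(\Big(\frac{\pi^2}4-\frac{13}8\Big)\alpha+\frac{108\zeta_3-31}{70(n+8)}-\frac{3(3n+14)}{(n+8)^2}\Big).
\end{aligned}\tag{6.3}$$

There are three independent checks.

(i) For the Maxwell field in four dimensions, $\mathcal E'$ is obtained from the scalar result by replacing $\nu^4-1$ with $2(\nu^2-1)(\nu^2+11)$ [14]. Then (6.2) gives the ratios $12$ and $8$, in agreement with $C_D=6/\pi^4$ and $C_{DDD}=8/\pi^6$ from [13,5].

(ii) In four dimensions $b_2=2\pi^4C_D/15$ and $b_1=2\pi^6C_{DDD}/35$ [4,5]. The first order terms of (1.5) therefore reproduce the Dirichlet results in (2.4), which were derived on a different geometry by a different method.

(iii) At $n=\infty$ the theory on $d$ dimensional hyperbolic space has propagator $\kappa\sinh^{-2\rho}\sigma$, with $\kappa=\Gamma(\rho)/4\pi^{d/2}$, and an auxiliary field with mean value $\frac14(d-2)(d-4)$ [9]. The auxiliary propagator is $-2/n$ times the inverse of the harmonic transform of $\kappa^2\sinh^{-4\rho}\sigma$, namely of

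$$\kappa^2\pi^{d/2}\,\frac{\Gamma(2-\frac12d)}{\Gamma(d-2)}\prod_{s=\Delta,\;d-1-\Delta}\frac{\Gamma(d-2-\frac12s)}{\Gamma(\frac12(d-s))}.$$

Its pole at $\Delta=d$ gives the coupling of the auxiliary field to $D$. The Ward identity for normal translations then yields

$$\frac{C_D}{nC_D^0}=\frac{\sqrt\pi}8(d-1)(d-2)\frac{\Gamma(3-\frac12d)\,\Gamma(\frac12d-1)\,\Gamma(d-\frac32)}{\Gamma(\frac12(d+1))^2}=1-\frac56\epsilon+\Big(\frac{\pi^2}6-\frac{17}{18}\Big)\epsilon^2+\dots,$$

in agreement with (6.3).

For $n=1$ the two series in (6.3) are $1-0.278\epsilon-0.060\epsilon^2$ and $1-0.333\epsilon-0.064\epsilon^2$. Without resummation the first gives $C_D=0.0091$ at first order and $0.0084$ at second order for $d=3$. These lie on either side of the fuzzy sphere value $0.0089(2)$ [15].

## 7 Conclusion

The two loop results of [1] have been extended to terms cubic in the extrinsic curvature in (2.4), and to edges of arbitrary angle in (4.3). The universal shape dependence of the free energy has been carried to three loops, in (5.5) for a wedge and in (6.1) with (1.5) for a smooth deformation.

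The edge and three loop results are restricted to Dirichlet conditions. With Neumann conditions $\phi^2$ is nearly marginal on the edge [11], so the argument for (6.2) must be modified and the constant angular mode resummed. We have not considered cubic boundary couplings or the field dependent counterterms at three loops.

## Appendix A

To derive (2.3) take

$$ds^2=dy^2+\sum_ie^{2\beta_i}dx_i^2,\qquad \beta_i=-k_iy-\tfrac12l_iy^2,\qquad \operatorname{tr}k=\operatorname{tr}l=0 .$$

Then $R=-\sum\beta_i'^2$, $I_1=\operatorname{tr}k^3$ and $I_2=\frac12\operatorname{tr}kl-\operatorname{tr}k^3$.

For tangential momentum $p\,n_i$, with $n$ a unit vector, the free operator is $-\partial_y^2+p^2s^2+\xi R$, where $s^2=\sum n_i^2e^{-2\beta_i}$. At large $p$ its diagonal Green function has the WKB form

$$\frac1{2\omega}\Big(1+\mathcal R\,e^{-2\int_0^y\omega}\Big),\qquad \omega=ps+\frac op+O(p^{-3}),\qquad o=\frac{\xi R}{2s}+\frac{s''}{4s^2}-\frac{3s'^2}{8s^3}.$$

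Here $\mathcal R=-1$ for Dirichlet conditions, and $\mathcal R=(2\omega^2-\omega')/(2\omega^2+\omega')|_{y=0}$ for Neumann conditions. Only the reflected term contributes to the singular part of (2.2).

Write $s=1+s_1y+s_2y^2+s_3y^3$, $o=o_0+o_1y$ and $z=2py$. At fixed $z$, the reflected term is $\mp e^{-z}/2p$ times a series in $1/2p$. The third order coefficients are

$$\begin{aligned}
E_{\rm D}={}&\eta z-2o_1z^2+s_1o_0(6z^2+2z^3)-s_3\big(z^3+\tfrac14z^4\big)+s_1s_2\big(2z^3+\tfrac56z^4+\tfrac16z^5\big)\\
&-s_1^3\big(z^3+\tfrac12z^4+\tfrac18z^5+\tfrac1{48}z^6\big),\\
E_{\rm N}={}&E_{\rm D}+2\eta+(8s_1o_0-2s_1^3)(1+z)+s_1s_2\big(2z^2+\tfrac23z^3\big)-s_1^3\big(3z^2+z^3+\tfrac14z^4\big),
\end{aligned}$$

where $\eta=8s_1o_0-4o_1$. Integrating over $p$, we obtain $\lambda_3$ by averaging over $n$ and replacing $z^j$ with $\Gamma(d-5+j)/\Gamma(d-2)$. As $\epsilon\to0$ this sends $1+z\to-1$ and $z^j\to(j-2)!$ for $j\ge2$. The separate terms $1$ and $z$ have poles $+1/\epsilon$ and $-1/\epsilon$.

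Let $s^2=1+2s_1y+v_2y^2+v_3y^3+\dots$ and $q=d-1$. The basic averages are

$$\alpha_1=\langle v_3\rangle=\frac{2\operatorname{tr}kl+\frac43\operatorname{tr}k^3}q,\quad
\alpha_2=\langle s_1v_2\rangle=\frac{2\operatorname{tr}kl+4\operatorname{tr}k^3}{q(q+2)},\quad
\alpha_3=\langle s_1^3\rangle=\frac{8\operatorname{tr}k^3}{q(q+2)(q+4)} .$$

In terms of these,

$$\begin{aligned}
\langle s_1s_2\rangle&=\tfrac12(\alpha_2-\alpha_3),&\langle s_3\rangle&=\tfrac12(\alpha_1-\alpha_2+\alpha_3),\\
\langle s_1o_0\rangle&=\tfrac14\alpha_2-\tfrac58\alpha_3,&\langle o_1\rangle&=-\xi\operatorname{tr}kl+\tfrac34\alpha_1-2\alpha_2+\tfrac{25}8\alpha_3 .
\end{aligned}$$

Hence

$$\langle\eta\rangle=\frac{q-3}{q(q+2)}\Big((q-2)\operatorname{tr}kl-\frac{4(q-1)}{q+4}\operatorname{tr}k^3\Big)=-\epsilon\big(\tfrac1{15}\operatorname{tr}kl-\tfrac8{105}\operatorname{tr}k^3\big)+O(\epsilon^2),$$

so that $\lambda_3$ is finite, as it must be. Collecting terms at $\epsilon=0$,

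$$\begin{aligned}
\lambda_3^{\rm D}&=-\langle\eta\rangle/\epsilon+\tfrac13\operatorname{tr}kl-\tfrac94\alpha_1+\tfrac{109}{12}\alpha_2-\tfrac{211}{12}\alpha_3=\tfrac19\operatorname{tr}kl+\tfrac2{315}\operatorname{tr}k^3,\\
\lambda_3^{\rm N}-\lambda_3^{\rm D}&=2\langle\eta\rangle/\epsilon-\tfrac23\alpha_2+\tfrac76\alpha_3=-\tfrac29\operatorname{tr}kl+\tfrac4{63}\operatorname{tr}k^3 .
\end{aligned}$$

Substituting $\operatorname{tr}kl=2I_1+2I_2$ gives (2.3).

## Appendix B

We first evaluate the integral of $G_0^4$. The integral of $(2\cosh\sigma-2\cos z)^{-s}$ over $z$ is a Legendre function, whose part singular at $\sigma=0$ is

$$\frac{\sqrt\pi\,\Gamma(s-\frac12)}{\Gamma(s)}\,\frac{\cosh\sigma}{\sinh^{2s-1}\sigma}\;{}_2F_1\big(1-\tfrac12s,1-\tfrac12s;\tfrac32-s;-\sinh^2\sigma\big).$$

For $s=4\rho$ the coefficient of $\sinh^4\sigma$ in the series is $O(\epsilon^2)$, so this term leaves neither a pole nor a finite part. Thus

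$$(16\pi^2)^3\int_{\sigma<\delta}G_0^4=-\frac5{\sinh^4\delta}-\frac4{\sinh^2\delta},$$

whose constant term is $-\frac{11}9+\frac43=\frac19$.

For the derivatives of $J_i$ let $h=1/\sinh^2\sigma$, and let $M_{kp}$ be the constant term of $\int_\delta^\infty\sigma^kh^p\,d\sigma$. Then

$$M_{01}=-1,\qquad M_{11}=1-\ln2,\qquad M_{21}=\zeta_2,\qquad M_{31}=\tfrac32\zeta_3 .$$

Integrating the identity $(h^p)''=4p^2h^p+2p(2p+1)h^{p+1}$ by parts gives

$$2p(2p+1)M_{k,p+1}=k(k-1)M_{k-2,p}-4p^2M_{kp}+(2k-1)\,(h^p)_{1-k},$$

where $(h^p)_j$ is the coefficient of $\sigma^j$ in $h^p$. The nonzero coefficients required are $h_{-2}=1$, $h_0=-\frac13$, $(h^2)_{-2}=-\frac23$, $(h^2)_0=\frac{11}{45}$ and $(h^3)_{-2}=\frac8{15}$.

Differentiating (3.3) at $\nu=1$ and integrating by parts where necessary,

$$\begin{aligned}
J_1'&=-M_{12},&J_1''&=M_{12}-\tfrac13,&J_1'''&=-4M_{32}-6M_{33},\\
J_2'&=-\tfrac12M_{02},&J_2''&=4M_{22}+6M_{23},&J_2'''&=-6M_{22}-12M_{23},\\
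J_3'&=-2M_{12}-3M_{13},&J_3''&=2M_{12}+4M_{13}+\tfrac25,&J_3'''&=-8M_{32}-60M_{33}-60M_{34}.
\end{aligned}$$

The recurrence then gives the following values at $\nu=1$.

| | value | $\partial_\nu$ | $\partial_\nu^2$ | $\partial_\nu^3$ |
|---|---|---|---|---|
| $J_1$ | $\frac56$ | $\frac{13}{18}-\frac23\ln2$ | $-\frac{19}{18}+\frac23\ln2$ | $\frac{113}{30}-2\ln2-\frac45\zeta_3$ |
| $J_2$ | $\frac23$ | $-\frac13$ | $\frac23+\frac8{15}\zeta_2$ | $-2-\frac{12}5\zeta_2$ |
| $J_3$ | $\frac{11}{180}$ | $-\frac{293}{900}+\frac4{15}\ln2$ | $\frac{296}{225}-\frac45\ln2$ | $-\frac{806}{105}+4\ln2+\frac87\zeta_3$ |
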